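\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[textwidth=14cm]{geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tp}{top}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Cr}{\operatorname{ICR}}
\newcommand{\aCr}{\operatorname{ICR}^{\mathrm{a}}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bp}{\bm{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

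\title{The asymptotic integer Carath\'eodory rank\\ is at most $5n/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $C$ be a pointed rational cone of dimension $n$. We prove that, outside finitely many hyperplanes, each integer vector in $C$ is a non-negative integer combination of at most $\lfloor 5n/4\rfloor$ Hilbert basis elements. The best earlier bound on this asymptotic integer Carath\'eodory rank was $\lfloor 3n/2\rfloor$, and known examples need $\lfloor 7n/6\rfloor$. The new bound is attained in dimensions six and seven. It is attained in every dimension unless all four-dimensional cones have the integral Carath\'eodory property, which is an open case of a conjecture of Seb\H{o}. The bound follows from a local-to-global theorem: the rank exceeds $n$ by at most the number of obstructions to unimodular triangulation that fit, without overlap, into one chain of faces.

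\section{Introduction}

By Carath\'eodory's theorem, $n$ generators suffice to write any given point of an $n$-dimensional cone. \citet{CFS} asked for the integer version. Let $C\subseteq\R^n$ be a full-dimensional pointed rational cone, and let $\Hb(C)$ be its \emph{Hilbert basis}, the minimal generating set of the semigroup $C\cap\Z^n$. The \emph{integer Carath\'eodory rank} $\Cr(C)$ is the least $k$ such that each $\bz\in C\cap\Z^n$ is a non-negative integer combination of at most $k$ elements of $\Hb(C)$. If $\Cr(C)=n$, then $C$ has the \emph{integral Carath\'eodory property} (ICP).

\citet{Sebo} proved $\Cr(C)\le 2n-2$ for $n\geq 2$ and conjectured that every cone has the (ICP). The conjecture fails for $n\ge 6$ \citep{BGHMW}, and it is open for $n=4$ and $n=5$ \citep[Problem~2]{BGT}. In lower dimensions more is true.

\begin{known}[{\citealp[Theorem 2.2]{Sebo}}]\label{thm_sebo}
Every pointed rational cone of dimension at most three has a triangulation into unimodular cones generated by Hilbert basis elements.
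\end{known}

\citet{BG99} introduced the \emph{asymptotic integer Carath\'eodory rank} $\aCr(C)$, for which a set of integer vectors of density zero may be disregarded. They proved $\aCr(C)\le 2n-3$ for $n\ge3$, and they showed that $\aCr(C)=n$ is equivalent to the (ICP). Write $\rho(n)$ for the maximum of $\aCr(C)$ over all cones of dimension $n$. Determining $\rho(n)$ is one of the open problems posed by \citet{AHHKO}, who obtained the best bounds so far.

\begin{known}[{\citealp[Theorems 1 and 2]{AHHKO}}]\label{thm_ahhko}
For every $n\ge1$ we have $\lfloor 7n/6\rfloor\le\rho(n)\le\lfloor 3n/2\rfloor$.
\end{known}

Our main result removes three quarters of the gap between these bounds.

\begin{theorem}\label{thm_main}
Let $C\subseteq\R^n$ be a full-dimensional pointed rational cone. Outside finitely many affine hyperplanes, each vector in $C\cap\Z^n$ is a non-negative integer combination of at most $\lfloor 5n/4\rfloor$ elements of $\Hb(C)$. In particular,
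\[
\aCr(C)\le\left\lfloor\frac{5n}{4}\right\rfloor .
\]
\end{theorem}

With the lower bound of Theorem~\ref{thm_ahhko}, this gives $\rho(6)=7$ and $\rho(7)=8$.

Theorem~\ref{thm_main} is a special case of a bound that depends on the faces of $C$. For faces $R\subseteq F$, let $F/R$ be the image of $F$ modulo the linear hull of $R$. This is again a pointed rational cone. In Section~\ref{ss_chains} we divide cones into \emph{good} and \emph{bad} ones. For now it suffices to know that a cone with a triangulation as in Theorem~\ref{thm_sebo} is good. Let $\nu(C)$ be the largest $s\ge0$ for which there are faces
\begin{equation}\label{eq_nu}
R_1\subsetneq F_1\subseteq R_2\subsetneq F_2\subseteq\dots\subseteq R_s\subsetneq F_s\subseteq C
\end{equation}
such that all the cones $F_i/R_i$ are bad.

\begin{theorem}\label{thm_local}
Let $C\subseteq\R^n$ be a full-dimensional pointed rational cone. Each point of $C$ is a non-negative real combination of a set $S\subseteq\Hb(C)$ that contains a basis of $\Z^n$ and satisfies $|S|\le n+\nu(C)$. Outside finitely many affine hyperplanes, each vector in $C\cap\Z^n$ is a non-negative integer combination of such a set. In particular,
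\[
\aCr(C)\le n+\nu(C).
\]
\end{theorem}

The lower bound in Theorem~\ref{thm_ahhko} comes from products of a six-dimensional cone, each factor costing one additional Hilbert basis element. Theorem~\ref{thm_local} is a converse of sorts: in an arbitrary cone, each additional element must be accounted for by its own bad segment in a chain of faces. This ties the values of $\rho$ in all dimensions to questions in dimensions four and five. The \emph{binary Hilbert covers} of \citet{FZ}, which appear in the next statement, are recalled in Section~\ref{ss_hilbert}.

\begin{theorem}\label{thm_sharp}\leavevmode
\begin{enumerate}
\item If some cone of dimension four fails the (ICP), then $\rho(n)=\lfloor 5n/4\rfloor$ for all $n$.
\item If all cones of dimension four have a binary Hilbert cover, then $\rho(n)\le\lfloor 6n/5\rfloor$ for all $n$. If, in addition, some cone of dimension five fails the (ICP), then equality holds for all $n$.
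\item If all cones of dimensions four and five are good, then $\rho(n)=\lfloor 7n/6\rfloor$ for all $n$.
\end{enumerate}
\end{theorem}

By the first part, any improvement of the bound in Theorem~\ref{thm_main}, even for a single $n$, would prove Seb\H{o}'s conjecture in dimension four. We do not decide any of the hypotheses in Theorem~\ref{thm_sharp}. Nor do we improve the bound $2n-2$ on $\Cr(C)$, because our method says nothing about the vectors on the exceptional hyperplanes.

The main tool is Lemma~\ref{lem_glue}, proved in Section~\ref{sec_glue}. It assembles unimodular pieces of the quotients $F/R$ into a cover of $C$ by means of homology modulo two. The three theorems are derived in Section~\ref{sec_proofs}. Section~\ref{sec_special} treats special cones and totally dual integral systems.

\subsection{Related work}

The bounds of \citet{CFS}, \citet{Sebo} and \citet{AHHKO} start from one simplicial subcone, selected by linear programming, and decompose a lattice point of its fundamental parallelepiped. The constant $3/2$ arises from choosing the better of two complementary points of that parallelepiped. Our proof uses no such subcone.

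Passing to quotients or to faces is a familiar way to prove the (ICP) under extra assumptions. \citet{Kuh} projects along extreme rays to show that simplicial cones of multiplicity at most five have the (ICP). \citet{AHHKO} descend to faces for cones defined by bimodular matrices, and they note that this descent can get stuck already for subdeterminant three. We work with all chains of faces at once, so no individual descent has to succeed. For further cones with the (ICP) see \citep{GR}, and for computational evidence see \citep{Bruns}.

Counting unimodular subcones modulo two is an idea of \citet{FZ}. Our good cones are those with a binary cover that is compatible with the faces. Such a relaxation is needed for Theorem~\ref{thm_sharp}, since Theorem~\ref{thm_sebo} fails in dimension four \citep{BGS,FZ}. The inductive filling of cycles in Section~\ref{sec_glue} is the classical method of acyclic carriers \citep[\S13]{Munkres}. The new ingredients are the complex to which it is applied and the vanishing result in Lemma~\ref{lem_vanish}.

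\section{Notation and definitions}

All cones are pointed, rational and polyhedral. Each cone comes with a lattice of full rank in its linear hull. We write $\lin X$ and $\pos X$ for the linear and the positive hull of $X$, with $\lin\emptyset=\pos\emptyset=\{\bm 0\}$.

\subsection{Hilbert bases, ranks, and covers}\label{ss_hilbert}

The Hilbert basis of a cone consists of its non-zero lattice points that are not sums of two non-zero lattice points of the cone. For a full-dimensional cone $C\subseteq\R^n$, let $M_k$ be the set of non-negative integer combinations of at most $k$ elements of $\Hb(C)$. Then $\aCr(C)$ is the least $k$ with
\[
\lim_{T\to\infty}\frac{|M_k\cap[-T,T]^n|}{|C\cap\Z^n\cap[-T,T]^n|}=1 .
\]
The integer points on finitely many affine hyperplanes do not affect this limit.

A cone is \emph{unimodular} if it is generated by a basis of its lattice. A \emph{unimodular Hilbert triangulation} of $C$ is a fan with support $C$ whose cones are unimodular and generated by elements of $\Hb(C)$. A \emph{binary Hilbert cover} of $C$ is a collection of lattice bases $B\subseteq\Hb(C)$ such that each point of $C$ outside finitely many hyperplanes lies in an odd number of the cones $\pos B$.

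\subsection{Faces and quotients}

The faces of $C$ include $C$ and the zero face, denoted by $0$. A face $F$ carries the lattice $\Lambda_F$ of all lattice points in $\lin F$, and $\Hb(F)=\Hb(C)\cap F$. We write $G\lessdot F$ if $G$ is a facet of $F$. In particular, $0\lessdot F$ if $F$ is a ray.

For faces $R\subseteq F$, the \emph{quotient} $F/R$ is the image of $F$ in $\lin F/\lin R$, with the lattice $\Lambda_F/\Lambda_R$. It is a pointed cone of dimension $\dim F-\dim R$, and its faces are the cones $G/R$ with $R\subseteq G\subseteq F$. We need two standard facts.
\begin{enumerate}
\item[(F1)] If $R\subseteq F$ and $\dim F-\dim R=2$, then exactly two faces lie strictly between $R$ and $F$.
\item[(F2)] Let $R\subsetneq F$. The $\FF$-vector space with basis $\{G: R\subseteq G\subseteq F\}$ and differential $G\mapsto\sum_{G\lessdot G'\subseteq F}G'$ is an exact complex.
\end{enumerate}
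The complex in (F2) is the augmented cellular chain complex of a non-empty polytope, namely a cross-section of the cone dual to $F/R$.

A \emph{relative basis} for $(R,F)$ is a subset of $\Hb(F)$ that is mapped bijectively onto a basis of $\Lambda_F/\Lambda_R$. If $R\subseteq G\subseteq F$, then relative bases for $(R,G)$ and for $(G,F)$ are disjoint, and their union is a relative basis for $(R,F)$.

\begin{lemma}\label{lem_lift}
Let $R\subseteq F$ be faces of $C$.
\begin{enumerate}
\item Each element of $\Hb(F/R)$ has a preimage in $\Hb(F)$. If the element lies in a face $G/R$, then this preimage lies in $G$.
\item There is a relative basis for $(R,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\by\in\Lambda_F$ represent an element of $\Hb(F/R)$. After adding a large multiple of a lattice point from the relative interior of $R$, we may assume that $\by\in F$. Write $\by$ as a sum of elements of $\Hb(F)$. Since the image of $\by$ is indecomposable, exactly one summand has a non-zero image. This summand is the required preimage. The second assertion of the first part follows from $F\cap\lin G=G$.

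If $R\lessdot F$, then the only element of $\Hb(F/R)$ generates $\Lambda_F/\Lambda_R$, so a preimage forms a relative basis. In general, take the union of relative bases along a maximal chain of faces from $R$ to $F$.
\end{proof}

\subsection{Chains modulo two and good cones}\label{ss_chains}

Let $E(C)$ be the $\FF$-vector space with a basis element $\langle\tau\rangle$ of degree $|\tau|$ for each set $\tau\subseteq\Hb(C)$. Its elements are called \emph{chains}. A set \emph{occurs} in a chain if its coefficient is $1$. Define $\langle\tau\rangle\langle\sigma\rangle=\langle\tau\cup\sigma\rangle$ if $\tau$ and $\sigma$ are disjoint, and $\langle\tau\rangle\langle\sigma\rangle=0$ otherwise. Then $E(C)$ is a commutative algebra with unit $1=\langle\emptyset\rangle$. The boundary map
\[
\partial\langle\tau\rangle=\sum_{\bh\in\tau}\langle\tau\setminus\{\bh\}\rangle
\]
satisfies $\partial^2=0$ and $\partial(ab)=(\partial a)b+a(\partial b)$. For a face $F$ we regard $E(F)$ as a subalgebra of $E(C)$.

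A \emph{fundamental system} on $C$ assigns to each face $F$ a chain $c_F\in E(F)$ of degree $\dim F$ such that
\begin{equation}\label{eq_system}
c_0=1\qquad\text{and}\qquad\partial c_F=\sum_{G\lessdot F}c_G .
\end{equation}
It is \emph{unimodular} if, for every $F$, each set occurring in $c_F$ is a basis of $\Lambda_F$. We call $C$ \emph{good} if it has a unimodular fundamental system, and \emph{bad} otherwise.

\begin{lemma}\label{lem_triang}
A cone with a unimodular Hilbert triangulation is good. In particular, all cones of dimension at most three are good.
\end{lemma}

\begin{proof}
The triangulation restricts to a triangulation of each face $F$. Let $c_F$ be the sum of the generating sets of its cones of dimension $\dim F$. These sets are bases of $\Lambda_F$. Consider a cone of dimension $\dim F-1$ in the triangulation of $F$. If it lies in a facet of $F$, then this facet is unique and the cone belongs to exactly one maximal cone. Otherwise it belongs to exactly two. This gives~\eqref{eq_system}. The last assertion follows from Theorem~\ref{thm_sebo}.
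\end{proof}

Any fundamental system, unimodular or not, covers the cone. This is a parity argument in the spirit of Sperner's lemma.

\begin{lemma}\label{lem_cover}
If $(c_F)$ is a fundamental system on $C$, then $C$ is the union of the cones $\pos\tau$ with $\tau$ occurring in $c_C$.
\end{lemma}

\begin{proof}
Call $\bx\in\lin C$ \emph{generic for $C$} if it lies in no proper subspace of $\lin C$ spanned by elements of $\Hb(C)$. We show by induction on $m=\dim C$ that each generic $\bx\in C$ lies in $\pos\tau$ for an odd number of sets $\tau$ occurring in $c_C$. This suffices, because the generic points are dense and the union in question is closed.

The case $m=0$ is clear, so let $m\ge1$. Define an $\FF$-linear form $\chi$ on the chains of degree $m$ by setting $\chi\langle\tau\rangle=1$ if $\bx\in\pos\tau$ and $\chi\langle\tau\rangle=0$ otherwise. We must show that $\chi(c_C)=1$.

First, we claim that $\chi(\partial\langle\sigma\rangle)=0$ whenever $|\sigma|=m+1$. We may assume that $\bx\in\pos\sigma$. Then $\sigma$ spans $\lin C$, so the solutions $\lambda$ of $\sum_{\bh\in\sigma}\lambda_{\bh}\bh=\bx$ form a line. The non-negative solutions form an interval $I$ on this line, which is bounded because $C$ is pointed. Orient the line. Some increasing coordinate vanishes at the first end of $I$, and some decreasing coordinate vanishes at the last end. If a third coordinate vanished somewhere on $I$, it would vanish at an end. Then $\bx$ would lie in the span of $m-1$ elements of $\sigma$, contrary to genericity. So $\bx\in\pos(\sigma\setminus\{\bh\})$ for exactly two elements $\bh\in\sigma$, and the claim follows.

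Fix $\bv\in\Hb(C)$ and put $v=\langle\{\bv\}\rangle$. Since $c_C=\partial(vc_C)+v\,\partial c_C$, the claim gives
\[
\chi(c_C)=\sum_{G\lessdot C}\chi(vc_G).
\]
If $\bv\in G$, then $\chi(vc_G)=0$ because $\bx\notin\lin G$. If $\bv\notin G$, write $\bx=\mu\bv+\by$ with $\by\in\lin G$. The point $\by$ is generic for $G$. For $\tau\subseteq\Hb(G)$ we have $\bx\in\pos(\tau\cup\{\bv\})$ exactly if $\mu\ge0$ and $\by\in\pos\tau$. By induction, $\chi(vc_G)=1$ holds if and only if $\mu\ge0$ and $\by\in G$, that is, if and only if the ray $\bx-\R_{\ge0}\bv$ leaves $C$ through $G$. The ray does leave $C$, as $C$ is pointed. By genericity, its exit point lies on only one facet. Hence $\chi(c_C)=1$.
\end{proof}

\section{A gluing lemma}\label{sec_glue}

Throughout this section the cone $C$ is fixed. Our goal is the following statement.

\begin{lemma}\label{lem_glue}
There is a fundamental system $(c_F)$ on $C$ such that each set occurring in $c_C$ is contained in $B\cup A$, where $B\subseteq\Hb(C)$ is a basis of $\Lambda_C$ and $A\subseteq\Hb(C)$ has at most $\nu(C)$ elements.
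\end{lemma}

The proof has three steps. We first lift the unimodular systems of good quotients to chains of relative bases. Products of these chains along a chain of faces consist of subsets of lattice bases. We then model such products by an abstract complex and show that its homology vanishes in degrees below $\dim C-\nu(C)$. Finally, we make up for the missing degrees with $\nu(C)$ arbitrary Hilbert basis elements.

Call a pair $(R,F)$ of faces with $R\subseteq F$ \emph{admissible} if $F/G$ is good for every face $G$ with $R\subseteq G\subseteq F$. The pair $(F,F)$ is admissible. If $(R,F)$ is admissible, then so is $(G,F)$ for each such $G$. The number $\nu(F)$ is defined for every face as in~\eqref{eq_nu}, and $\nu(F)\le\nu(C)$. Moreover,
\begin{equation}\label{eq_nu_drop}
\nu(R)\le\nu(F)-1\qquad\text{if $(R,F)$ is not admissible.}
\end{equation}
Indeed, in that case some $F/G$ with $G\supseteq R$ is bad, and $G\subsetneq F$ can be appended to any chain~\eqref{eq_nu} inside $R$.

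\begin{lemma}\label{lem_relative}
To each admissible pair $(R,F)$ one can assign a chain $t(R,F)\in E(F)$, in which only relative bases for $(R,F)$ occur, such that $t(F,F)=1$ and
\begin{equation}\label{eq_t}
\partial\, t(R,F)=\sum_{R\lessdot G\subseteq F}t(G,F).
\end{equation}
\end{lemma}

\begin{proof}
Fix $F$, set $t(F,F)=1$, and use induction on $\dim F-\dim R$. Let $(R,F)$ be admissible with $R\ne F$. Choose a unimodular fundamental system on $F/R$. By Lemma~\ref{lem_lift}, we can also choose one preimage in $\Hb(F)$ for each element of $\Hb(F/R)$. Substituting these preimages into the system gives chains $u_G\in E(G)$ for $R\subseteq G\subseteq F$. Only relative bases for $(R,G)$ occur in $u_G$, and
\[
u_R=1,\qquad\partial u_G=\sum_{R\subseteq G'\lessdot G}u_{G'} .
\]
The chains $t(G,F)$ with $G\supsetneq R$ are already defined. Put
\[
t(R,F)=\sum_{R\subsetneq G\subseteq F}u_G\,t(G,F).
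\]
Each set occurring here is the union of relative bases for $(R,G)$ and $(G,F)$, so it is a relative basis for $(R,F)$. The product rule and the induction hypothesis give
\[
\partial\, t(R,F)=\sum_{R\subseteq G'\lessdot G\subseteq F}u_{G'}\,t(G,F)\;+\sum_{R\subsetneq G'\lessdot G\subseteq F}u_{G'}\,t(G,F),
\]
where both sums run over pairs $(G',G)$. The terms with $G'\ne R$ cancel, and the remaining ones form the right-hand side of~\eqref{eq_t}.
\end{proof}

The systems and preimages chosen for different pairs in this proof need not be compatible in any way.

We now define the abstract complex. Consider the free associative $\FF$-algebra with one generator $[R,F]$ of degree $\dim F-\dim R$ for each pair of faces $R\subsetneq F$, admissible or not. We use the convention $[F,F]=1$. Let $d$ be the derivation of degree $-1$ given by
\[
d\,[R,F]=\sum_{R\lessdot G\subseteq F}[G,F].
\]
By (F1), $d^2$ vanishes on the generators. In characteristic two $d^2$ is again a derivation, so $d^2=0$.

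A \emph{word} is a monomial
\[
w=[R_1,F_1][R_2,F_2]\cdots[R_s,F_s],\qquad s\ge0,
\]
in which all pairs $(R_i,F_i)$ are admissible and $R_1\subsetneq F_1\subseteq R_2\subsetneq\dots\subsetneq F_s$. We put $\tp(w)=F_s$, and $\tp(1)=0$. Each term of $dw$ arises by enlarging one face $R_i$ inside $F_i$, where the factor disappears if $R_i$ becomes $F_i$. Such a term is again a word, and its top is contained in $\tp(w)$. So for each face $F$, the words with $\tp(w)\subseteq F$ form a basis of a finite-dimensional complex $W(F)$. Clearly $W(G)\subseteq W(F)$ for $G\subseteq F$.

\begin{lemma}\label{lem_vanish}
For every face $F$ we have $H_k(W(F))=0$ for all $k<\dim F-\nu(F)$.
\end{lemma}

\begin{proof}
We use induction on $\dim F$. For $F=0$ there is nothing to prove, so let $F\neq0$. Let $W^+$ be the span of the monomials
\begin{equation}\label{eq_plus}
w\,[R,F],\qquad\text{where $w$ is a word, $\tp(w)\ne F$, and $\tp(w)\subseteq R\subseteq F$.}
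\end{equation}
Here $(R,F)$ need not be admissible, and $R=F$ is allowed. Different pairs $(w,R)$ give different monomials. The formula
\begin{equation}\label{eq_dplus}
d\bigl(w\,[R,F]\bigr)=(dw)\,[R,F]+\sum_{R\lessdot G\subseteq F}w\,[G,F]
\end{equation}
shows that $W^+$ is a complex. Its subcomplex $W(F)$ is spanned by those monomials~\eqref{eq_plus} for which $(R,F)$ is admissible.

We claim that $W^+$ is exact. For each $p$, the monomials~\eqref{eq_plus} with $\deg w\le p$ span a subcomplex. In the successive quotients of this finite filtration, the first term of~\eqref{eq_dplus} vanishes. So each quotient is a direct sum, over the words $w$ of one degree, of the complexes in (F2) for the pairs $\tp(w)\subsetneq F$. These are exact, and hence so is $W^+$. With $Q=W^+/W(F)$, the long exact homology sequence gives
\begin{equation}\label{eq_shift}
H_k(W(F))\cong H_{k+1}(Q).
\end{equation}

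A basis of $Q$ consists of the monomials $w\,[R,F]$, where $(R,F)$ is not admissible and $w$ is any word in $W(R)$. For each $p$, those with $\dim R\ge p$ span a subcomplex. In the successive quotients of this filtration, the second term of~\eqref{eq_dplus} vanishes. So each quotient is a direct sum of complexes $W(R)$, with degrees raised by $\dim F-\dim R$. Here $R\neq F$, so the induction hypothesis applies. The summand for $R$ has no homology in degrees less than
\[
(\dim R-\nu(R))+(\dim F-\dim R)=\dim F-\nu(R).
\]
By~\eqref{eq_nu_drop}, this number is at least $\dim F-\nu(F)+1$. Therefore $H_j(Q)=0$ for all $j\le\dim F-\nu(F)$, and~\eqref{eq_shift} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_glue}]
Put $e=\nu(C)$. For a face $F$, let $V(F)$ be the subcomplex of $E(F)$ formed by the degrees $0$ and $1$. If $F\ne0$, then $\Hb(F)\neq\emptyset$, so the homology of $V(F)$ is concentrated in degree $1$. Consider the tensor product of complexes
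\[
K(F)=W(F)\otimes V(F)^{\otimes e},
\]
whose differential we again denote by $d$. We have $K(G)\subseteq K(F)$ for $G\subseteq F$. For $F\ne0$, the K\"unneth formula and Lemma~\ref{lem_vanish} show that $H_k(K(F))=0$ for $k<\dim F-\nu(F)+e$. As $\nu(F)\le e$, we obtain
\begin{equation}\label{eq_K}
H_{\dim F-1}(K(F))=0 .
\end{equation}

By induction on $\dim F$, we choose elements $a_F\in K(F)$ of degree $\dim F$ with
\[
a_0=1\otimes\dots\otimes1\qquad\text{and}\qquad d\,a_F=\sum_{G\lessdot F}a_G .
\]
Suppose that this has been done for the proper faces of $F\neq0$. The sum $\sum_{G\lessdot F}a_G$ lies in $K(F)$ and has degree $\dim F-1$. It is a cycle: for $\dim F=1$ it has degree zero, and for $\dim F\ge2$ this follows from (F1). By~\eqref{eq_K} it is a boundary, so $a_F$ exists.

Define a linear map $\Phi\colon K(C)\to E(C)$ by
\begin{equation}\label{eq_phi}
\Phi\bigl([R_1,F_1]\cdots[R_s,F_s]\otimes v_1\otimes\dots\otimes v_e\bigr)
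=t(R_1,F_1)\cdots t(R_s,F_s)\,v_1\cdots v_e .
\end{equation}
This map preserves degrees and sends $K(F)$ into $E(F)$. By~\eqref{eq_t} and the product rule, it satisfies $\partial\Phi=\Phi d$. Hence the chains $c_F=\Phi(a_F)$ form a fundamental system on $C$.

Each set occurring in $c_C$ occurs in a product of the form~\eqref{eq_phi}. So it equals $\tau_1\cup\dots\cup\tau_s\cup A$, where $\tau_i$ is a relative basis for $(R_i,F_i)$ and $|A|\le e$. By Lemma~\ref{lem_lift}, there are relative bases for the remaining pairs
\[
(0,R_1),\ (F_1,R_2),\ \dots,\ (F_{s-1},R_s),\ (F_s,C),
\]
or for the single pair $(0,C)$ if $s=0$. Together with $\tau_1,\dots,\tau_s$ they form a relative basis $B$ for $(0,C)$. This is a basis of $\Lambda_C$ contained in $\Hb(C)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm_main}, \ref{thm_local}, and \ref{thm_sharp}}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_local}]
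By Lemmas~\ref{lem_glue} and~\ref{lem_cover}, $C$ is the union of finitely many cones $\pos S$, where $S=B\cup A\subseteq\Hb(C)$ contains a basis $B$ of $\Z^n$ and $|S|\le n+\nu(C)$. This is the first assertion.

The passage to integer coefficients is standard. Fix one of the sets $S$. The zonotope $Z=\sum_{\bh\in S}[0,1]\,\bh$ contains finitely many integer vectors, and each of them is an integer combination of $S$. Choose an integer $N\geq0$ such that all coefficients in these combinations are at least $-N$, and put $\bp=N\sum_{\bh\in S}\bh$. Let $\bz\in\Z^n$ satisfy $\bz-\bp=\sum_{\bh\in S}\lambda_{\bh}\bh$ with all $\lambda_{\bh}\ge0$. Then
\[
\bz=\sum_{\bh\in S}\lfloor\lambda_{\bh}\rfloor\bh+(\bp+\by)\qquad\text{for some }\by\in Z\cap\Z^n .
\]
By the choice of $N$, this is a non-negative integer combination of $S$.

Describe $\pos S$ by finitely many inequalities $\varphi\ge0$ with integral linear forms $\varphi$. An integer vector $\bz\in\pos S$ with $\bz-\bp\notin\pos S$ satisfies $0\le\varphi(\bz)<\varphi(\bp)$ for one of these forms. All such vectors lie on finitely many affine hyperplanes. Taking the union over the sets $S$ finishes the proof.
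\end{proof}

\begin{corollary}\label{cor_d}
Let $C\subseteq\R^n$ be a full-dimensional cone, and let $m\geq 1$. If all quotients $F/R$ of faces of $C$ with $\dim F-\dim R<m$ are good, then $\nu(C)\le\lfloor n/m\rfloor$ and $\aCr(C)\le n+\lfloor n/m\rfloor$.
\end{corollary}

\begin{proof}
In a chain~\eqref{eq_nu} we have $sm\le\sum_{i=1}^s(\dim F_i-\dim R_i)\le n$. Now apply Theorem~\ref{thm_local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_triang}, Corollary~\ref{cor_d} applies with $m=4$. So $n+\nu(C)\le\lfloor5n/4\rfloor$, and the claim follows from Theorem~\ref{thm_local}.
\end{proof}

Theorem~\ref{thm_sharp} needs two more lemmas. The first is the argument behind the lower bound in Theorem~\ref{thm_ahhko}, which goes back to \citet[Lemma 4.4 and Theorem 6.1]{BG99}. We repeat it for an arbitrary starting dimension.

\begin{lemma}\label{lem_lower}
If some cone of dimension $m$ fails the (ICP), then $\rho(n)\ge n+\lfloor n/m\rfloor$ for all $n$.
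\end{lemma}

\begin{proof}
Let $D\subseteq\R^m$ be such a cone, and let $\bz\in D\cap\Z^m$ need more than $m$ Hilbert basis elements. Let $B$ range over the linearly independent $m$-element subsets of $\Hb(D)$, and let $q$ be the product of the numbers $|\det B|$. The cones $\pos B$ that miss $\bz$ also miss a neighbourhood of $\bz$. So there is a non-empty open set $U\subseteq D$, closed under positive scaling, that avoids these cones and all proper subspaces spanned by elements of $\Hb(D)$.

Suppose that some $\by\in U\cap(\bz+q\Z^m)$ is a non-negative integer combination of at most $m$ Hilbert basis elements. By the choice of $U$, these elements form one of the sets $B$, and $\bz\in\pos B$. The lattice generated by $B$ contains $\by$ and $q\Z^m$, so it contains $\bz$. Since $B$ is linearly independent, $\bz$ is a non-negative integer combination of $B$, a contradiction.

Put $k=\lfloor n/m\rfloor$ and $C=D^k\times\R_{\ge0}^{n-km}$. The Hilbert basis of $C$ is the union of the Hilbert bases of its factors. Thus each vector in
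\[
\bigl(U\cap(\bz+q\Z^m)\bigr)^k\times\Z_{>0}^{n-km}
\]
needs at least $k(m+1)+(n-km)=n+k$ Hilbert basis elements. These vectors have positive density in $C\cap\Z^n$.
\end{proof}

\begin{lemma}\label{lem_binary}
A four-dimensional cone with a binary Hilbert cover is good.
\end{lemma}

\begin{proof}
Let $D\subseteq\R^4$ be such a cone. We start with an observation.
\begin{enumerate}
\item[$(*)$] If two different pairs in $\Hb(D)$ are lattice bases of the same plane, then their cones have disjoint relative interiors.
\end{enumerate}
Otherwise, an element of one pair would lie in the relative interior of the cone of the other pair. It would then be a combination of that pair with positive integer coefficients, which is impossible for a Hilbert basis element.

By $(*)$, each face of dimension at most two has only one unimodular Hilbert triangulation. Triangulate the facets of $D$ by Theorem~\ref{thm_sebo}. These triangulations agree on common faces. As in Lemma~\ref{lem_triang}, they give chains $c_G$ of lattice bases that satisfy~\eqref{eq_system} for all proper faces $G$. It remains to find $c_D$.

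Let $c$ be the sum of the bases in the binary cover, and put
\[
b=\partial c+\sum_{G\lessdot D}c_G .
\]
Write $b=\sum_X b_X$, where $X$ ranges over the linear hyperplanes and $b_X$ collects the triples that span $X$. Each of these triples is a lattice basis of $X$.

Let a point cross $X$ at a general position $\bp\in X$, and count the cones of the cover that contain it. Modulo two, the count changes by the number of triples occurring in $\partial c$ whose cones contain $\bp$. Since the cover is binary, the parity changes exactly if $\bp$ lies in a facet of $D$. In that case $\bp$ lies in the cone of exactly one triple of $\sum_{G\lessdot D}c_G$, and otherwise it lies in none. So a general point of $X$ lies in an even number of the cones of triples occurring in $b_X$.

Now repeat this argument inside $X$, crossing a plane $Y\subseteq X$. It shows that a general point of $Y$ lies in an even number of the cones of pairs that occur in $\partial b_X$ and span $Y$. By $(*)$, there are no such pairs. Hence $\partial b_X=0$.

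If $b_X\ne0$, then $X$ is spanned by a facet of $D$ or by three elements of a basis in the cover. In both cases some $\bg_X\in\Hb(D)$ extends the lattice bases of $X$ to bases of $\Z^4$; in the first case this follows from Lemma~\ref{lem_lift}. Only lattice bases occur in
\[
c_D=c+\sum_{X:\,b_X\neq0}\langle\{\bg_X\}\rangle\,b_X ,
\]
and $\partial c_D=\partial c+b=\sum_{G\lessdot D}c_G$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
The first part follows from Theorem~\ref{thm_main} and Lemma~\ref{lem_lower} with $m=4$. Under the hypothesis of the second part, all cones of dimension at most four are good by Lemmas~\ref{lem_triang} and~\ref{lem_binary}. So Corollary~\ref{cor_d} with $m=5$ gives the upper bound, and Lemma~\ref{lem_lower} with $m=5$ gives the statement on equality. The third part follows from Corollary~\ref{cor_d} with $m=6$ and the lower bound in Theorem~\ref{thm_ahhko}.
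\end{proof}

\section{Special cones and totally dual integral systems}\label{sec_special}

When the bad quotients of a cone are forced to overlap, Theorem~\ref{thm_local} bounds the excess over $n$ by a constant. Recall that a lattice polytope is \emph{smooth} if its tangent cone at each vertex is unimodular.

\begin{proposition}\label{prop_smooth}
Let $C\subseteq\R^n$ be a full-dimensional cone. Then $\aCr(C)\le n+1$ in each of the following cases:
\begin{enumerate}
\item $C=\pos(P\times\{1\})$ for a smooth lattice polytope $P\subseteq\R^{n-1}$;
\item all facets of $C$ are unimodular.
\end{enumerate}
\end{proposition}

\begin{proof}
Faces and quotients of unimodular cones are unimodular, and hence good. In the first case, the quotient of $C$ by an extreme ray is a tangent cone of $P$ with the lattice $\Z^{n-1}$. So $F/R$ can be bad only if $R=0$. In the second case, $F/R$ can be bad only if $F=C$. In both cases a chain~\eqref{eq_nu} has $s\le1$, and Theorem~\ref{thm_local} applies.
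\end{proof}

The question of \citet{CFS} was motivated by sparse dual solutions in integer programming. In that setting Theorem~\ref{thm_main} has the following form.

\begin{corollary}
Let $\bm A\in\Z^{m\times n}$, and let $\bm A\bx\le\bm b$ be a totally dual integral system that defines a full-dimensional polyhedron. For every $\bm c\in\Z^n$ outside finitely many affine hyperplanes, the linear program
\[
\min\{\bm b^T\by:\ \bm A^T\by=\bm c,\ \by\ge\bm 0\},
\]
if feasible, has an integral optimal solution with at most $\lfloor5n/4\rfloor$ non-zero entries.
\end{corollary}

\begin{proof}
If the program is feasible, then $\bm c$ lies in the normal cone $C$ of a minimal face of the polyhedron. There are finitely many such cones, and they are pointed because the polyhedron is full-dimensional. Those of dimension less than $n$ lie in hyperplanes and can be discarded. By total dual integrality, the rows of $\bm A$ that are tight on the minimal face generate the semigroup $C\cap\Z^n$ \citep[Theorem 22.5]{Schrijver}. So they include $\Hb(C)$. Outside finitely many hyperplanes, Theorem~\ref{thm_main} writes $\bm c$ as a non-negative integer combination of at most $\lfloor5n/4\rfloor$ of these rows. The coefficients form an optimal solution by complementary slackness.
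\end{proof}

\end{document}
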